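\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\oth}{{\mathcal O_\theta}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of backward uniqueness\\ for the heat equation in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and \v Sver\'ak proved that in a cone with opening angle larger than
$2\arccos(1/\sqrt3)\approx109.5^\circ$, a nontrivial bounded solution of the heat
equation with bounded lower order terms cannot vanish at the final time, whatever its
boundary values are. We derive this theorem from one elementary Carleman inequality,
applied to a compactly supported truncation of the solution. The proof needs no decay
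estimate, no unique continuation theorem and no iteration in time. The angle enters
only through a three-line computation with a quadratic form.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be open. We study the equation
\begin{equation}\label{eq}
u_t-\Delta u+b(x,t)\cdot\nabla u+c(x,t)u=0\quad\mbox{in }\Omega\times(0,T)
\end{equation}
with bounded measurable $b$ and $c$, and with no initial or boundary conditions.
Following \cite{LS}, we ask for which $\Omega$ the following \emph{backward uniqueness}
statement is true for all such coefficients.

\smallskip\noindent
(BU)\quad{\sl The only bounded solution of \eqref{eq} with $u(\cdot,T)=0$ is $u\equiv0$.}
\smallskip

In the language of control theory, (BU) says that no bounded boundary control can
bring a nonzero state exactly to rest. This is false in bounded domains. Escauriaza,
Seregin and \v Sver\'ak proved it for a half-space and used it in the regularity theory
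of the Navier--Stokes equations \cite{ESS1,ESS2}. For the cones
\[
\oth=\{x=(x_1,x')\in\R\times\R^{n-1}:\ x_1>|x|\cos(\theta/2)\},
\]
an example of Escauriaza, presented in \cite{LS}, rules out (BU) when $\theta<\pi/2$.
Our purpose is to give a short proof of the positive result of Li and \v Sver\'ak.

\begin{theorem}[\cite{LS}]\label{main}
If $\theta>2\arccos(1/\sqrt3)$, then {\rm(BU)} holds in $\oth$.
\end{theorem}

The range of angles was later enlarged to $\theta>99^\circ$ by Wu and Wang \cite{WW},
and to about $95^\circ$ for $n=2$ by R\"uland \cite{R}. It is conjectured in \cite{LS}
that the critical angle is $\pi/2$. We do not improve the known angles here.

The proof in \cite{LS} follows the scheme of \cite{ESS2}, as does the one in \cite{R}.
A first Carleman inequality gives Gaussian decay of $u$. The decay makes it possible to
apply a second Carleman inequality on an unbounded region, and this shows that $u$
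vanishes on some open set. Unique continuation across spatial boundaries then gives
$u=0$ for a short time, and the argument is iterated. The work closest to ours is
\cite{WW}. There the decay step is removed by including a Gaussian in the weight, whose
exponent has the form
\[
a(t^{-K}-1)h(x)-\frac{|x|^2+K}{16t},\qquad a\to\infty
\]
(time is reversed). The unbounded supports, the unique continuation theorem and the
iteration remain. The Carleman inequality of \cite{WW} is proved by expanding in powers
of $a$ and balancing the resulting terms with explicit constants.

We use instead the exponent
\[
\phi=\psi-3|x|^2,\qquad \psi=e^{a(T-t)}\bigl(h(x)-1\bigr),
\]
in which the large parameter $a$ is a rate, and we work only on the set where
$\psi\ge|x|^2$. This simplifies both halves of the argument. First, the part of this set
in $\{t\ge0\}$ is compact, and it fills $\{h>1\}\times[0,T)$ as $a\to\infty$. Thus a single
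cut-off function deals with the vertex, the lateral boundary, infinity and the time $T$,
and the whole time interval is treated at once. Second, on this set
$\phi_{tt}\ge a^2|x|^2$. Because of this large positive term, everything produced by the
Gaussian can be estimated by its order of magnitude alone. Apart from integration by
parts, we use only interior parabolic regularity.

Several ingredients are borrowed. Including a Gaussian in the weight is the idea of
\cite{WW} just described. From \cite{LS} we take the use of a function $h$ that is
homogeneous of degree slightly less than two, and the integral inequality \eqref{basic}
with an auxiliary function $F$, which we prove again below. Conditions \eqref{h1} and
\eqref{h2} on $h$ express the pseudoconvexity analyzed in \cite{R}. Exponents that are
exponential in time are classical for backward parabolic problems with boundary
conditions, see for example \cite{Y}.

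\section{Backward uniqueness}

For $\theta\ge\pi$ the cone $\oth$ is a union of rotated copies of
$\mathcal O_{2\pi/3}$, so we may assume that $\theta<\pi$. Then
\[
\oth=\{x_1>0,\ q(x)>0\},\qquad q(x)=x_1^2-\kappa|x'|^2,\qquad \kappa=\cot^2(\theta/2),
\]
and the hypothesis of Theorem~\ref{main} reads $\kappa<1/2$. We write $r=|x|$ and
$P=\partial_t+\Delta$. The symbols $\nabla$ and $D^2$ refer to the variable $x$, and
$W^{2,1}_p$ is the space of functions with $u,\nabla u,D^2u,u_t\in L^p$.

We recall the standard interior regularity for \eqref{eq}, see \cite{LSU,L}. A bounded
weak solution in $B_{2\rho}(x_0)\times(t_0-4\rho^2,t_0)$ belongs to
$W^{2,1}_p(B_\rho(x_0)\times(t_0-\rho^2,t_0))$ for all $p<\infty$. In the smaller
cylinder $|\nabla u|\le C\sup|u|$, where $C$ depends only on $n$, $\rho$ and the bounds
for $b$ and $c$.

Let $u$ be as in (BU). We replace $t$ by $T-t$ and extend $u$ by zero to $t<0$. This
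gives a bounded function $u\in W^{2,1}_{2,\rm loc}(\oth\times(-\infty,T))$ such that
\begin{equation}\label{back}
|Pu|\le c_1(|u|+|\nabla u|),\qquad u=0\ \mbox{ for }t\le0 .
\end{equation}
We have to show that $u\equiv0$.

The spatial part of the weight is a small perturbation of $q$.

\begin{lemma}\label{weight}
There are $\delta\in(0,1)$ and $c_0>0$ such that $h=r^{-\delta}q$ satisfies in $\oth$
\begin{align}
D^2h+r^{-\delta}I&\ge0,\label{h1}\\
D^2h(\nabla h,\nabla h)-r^{-\delta}|\nabla h|^2&\ge0,\label{h2}\\
|\nabla h|^2-r^{-\delta}h&\ge c_0\,r^{2-2\delta}.\label{h3}
\end{align}
\end{lemma}

We fix this $h$. For $a\ge1$ we define
\[
\psi=e^{a(T-t)}(h-1),\qquad \phi=\psi-3r^2,\qquad \mu=e^{a(T-t)}r^{-\delta},
\]
\[
G_a=\{(x,t)\in\oth\times\R:\ \psi\ge r^2\}.
\]
From now on, constants denoted by $C$ or implicit in $O(\cdot)$ are independent of $a$
and of the point $(x,t)$. On $G_a$ we have $1<h\le r^{2-\delta}$ and
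$r^2\le\psi\le\mu r^2$. Together with the homogeneity of $h$, this gives
\begin{equation}\label{size}
r>1,\qquad \mu\ge1,\qquad |\nabla^j\psi|\le C\mu r^{2-j}\quad(0\le j\le4)
\qquad\mbox{on }G_a.
\end{equation}

\begin{proposition}\label{carleman}
For every $K>0$ there is $a_0$ such that
\begin{equation}\label{CI}
K\int e^{2\phi}\bigl(w^2+|\nabla w|^2\bigr)\,dxdt\le\int e^{2\phi}|Pw|^2\,dxdt
\end{equation}
for all $a\ge a_0$ and all $w\in W^{2,1}_2(\oth\times\R)$ with compact support
contained in $G_a$.
\end{proposition}

Lemma~\ref{weight} and Proposition~\ref{carleman} are proved in
Sections~\ref{secweight} and~\ref{seccarleman}. We first deduce the theorem from them.

\begin{lemma}\label{vanish}
Suppose that $u$ satisfies \eqref{back} and that both $u$ and $\nabla u$ are bounded in
$\oth\times(0,T)$. Then $u=0$ in $\{x\in\oth: h(x)>1\}\times(0,T)$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
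$[2,\infty)$, and put
\[
\eta=\chi(\psi/r^2),\qquad w=\eta u .
\]
The support of $w$ lies in $G_a\cap\{t\ge0\}$. This is a compact subset of
$\oth\times[0,T)$, because on it $1<r^\delta\le e^{a(T-t)}$ and $h>1$, whereas $h=0$
on $\partial\oth$. So \eqref{CI} applies to $w$.

Since $Pw=\eta Pu+2\nabla\eta\cdot\nabla u+uP\eta$ and
$\eta\nabla u=\nabla w-u\nabla\eta$, we have
\[
|Pw|\le c_1(|w|+|\nabla w|)+E,\qquad
E=C\bigl(|\eta_t|+|\nabla\eta|+|\Delta\eta|\bigr)\mathbf 1_{\{0<t<T\}}.
\]
Where $E\ne0$ we have $r^2\le\psi\le2r^2$, and hence $\phi\le-r^2$. At such points
\eqref{size} also gives $E\le C(a+\mu^2)\le Ce^{2aT}$. Now \eqref{CI} with $K=3c_1^2+1$
yields, for all large $a$,
\[
\int e^{2\phi}w^2\,dxdt\le3\int e^{2\phi}E^2\,dxdt
\le Ce^{4aT}\int_{\R^n}e^{-2r^2}dx\le Ce^{4aT}.
\]
Let $Z$ be a compact subset of $\{x\in\oth:h(x)>1\}\times(0,T)$. There is $\sigma>0$,
independent of $a$, such that $\psi\ge\sigma e^{\sigma a}$ on $Z$. Hence, for large $a$,
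we have $w=u$ on $Z$ and
\[
\int_Zu^2\,dxdt\le C\exp\bigl(4aT-2\sigma e^{\sigma a}\bigr).
\]
The right-hand side tends to zero as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<T'<T$, $0<\ep<1$ and $e_1=(1,0,\dots,0)$. The cone $\ep e_1+\oth$ lies in $\oth$
at positive distance from $\partial\oth$. By interior regularity, $\nabla u$ is bounded in
$(\ep e_1+\oth)\times(0,T')$. Thus Lemma~\ref{vanish} applies to
$u(\ep e_1+\ep x,\ep^2t)$, with $T'/\ep^2$ in place of $T$. It shows that $u(y,t)=0$
whenever
\[
0<t<T',\qquad y-\ep e_1\in\oth,\qquad h(y-\ep e_1)>\ep^{2-\delta}.
\]
Every $(y,t)\in\oth\times(0,T)$ satisfies these conditions if $T'$ is close to $T$ and
$\ep$ is small.
\end{proof}

\section{Proof of Lemma~\ref{weight}}\label{secweight}

\begin{proof}[Proof of Lemma~\ref{weight}]
Each of \eqref{h1}--\eqref{h3} is homogeneous in $x$, so it suffices to consider the
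compact set $\Sigma=\overline{\oth}\cap\{r=1\}$. On $\Sigma$ we have $x_1>0$ and
$\kappa|x'|^2\le x_1^2$. Since $\nabla q=2(x_1,-\kappa x')$ and
$D^2q=2\operatorname{diag}(1,-\kappa,\dots,-\kappa)$, for $\delta=0$ the three left-hand
sides are
\begin{align*}
D^2q+I&\ge(1-2\kappa)I,\\
D^2q(\nabla q,\nabla q)-|\nabla q|^2&=4x_1^2-4(1+2\kappa)\kappa^2|x'|^2
\ge4(1-2\kappa)(1+\kappa)x_1^2,\\
|\nabla q|^2-q&\ge3x_1^2 .
\end{align*}
As $\kappa<1/2$, all three are strictly positive on $\Sigma$. The left-hand sides of
\eqref{h1}--\eqref{h3} are continuous in $(x,\delta)\in\Sigma\times[0,1]$, so they
remain uniformly positive on $\Sigma$ for small $\delta>0$.
\end{proof}

\section{Proof of Proposition~\ref{carleman}}\label{seccarleman}

\begin{proof}[Proof of Proposition~\ref{carleman}]
All integrals are taken with respect to $dxdt$. We begin with a computation that is valid
for any smooth functions $\phi$ and $F$ on $\oth\times\R$ and any
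$w\in C_0^\infty(\oth\times\R)$. Put $v=e^\phi w$ and $V=|\nabla\phi|^2-\phi_t$. Then
$e^\phi Pw=Sv+Av$, where
\[
Sv=\Delta v+Vv,\qquad Av=v_t-2\nabla\phi\cdot\nabla v-(\Delta\phi)v .
\]
From $(Av)^2+(Sv+\frac12Fv)^2\ge0$ we get
\[
e^{2\phi}|Pw|^2\ge2\,Sv\,Av-Fv\,Sv-\tfrac14F^2v^2 .
\]
Integration by parts gives
\begin{align*}
2\int\Delta v\,Av&=\int4D^2\phi(\nabla v,\nabla v)-(\Delta^2\phi)v^2,\\
2\int Vv\,Av&=\int(2\nabla\phi\cdot\nabla V-V_t)v^2,\\
-\int Fv\,Sv&=\int F|\nabla v|^2-\bigl(\tfrac12\Delta F+FV\bigr)v^2 .
\end{align*}
Adding these identities and substituting for $V$, we obtain
\begin{equation}\label{basic}
\int e^{2\phi}|Pw|^2\ge\int(4D^2\phi+FI)(\nabla v,\nabla v)+Wv^2,
\end{equation}
where
\begin{multline*}
W=(4D^2\phi-FI)(\nabla\phi,\nabla\phi)
+\bigl(F\phi_t-4\nabla\phi\cdot\nabla\phi_t\bigr)+\phi_{tt}\\
-\bigl(\Delta^2\phi+\tfrac12\Delta F+\tfrac14F^2\bigr).
\end{multline*}
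By mollification, \eqref{basic} holds for all compactly supported
$w\in W^{2,1}_2(\oth\times\R)$.

It remains to estimate the coefficients in \eqref{basic} on $G_a$ for our weight $\phi$.
We multiply \eqref{h1}--\eqref{h3} by the appropriate powers of $e^{a(T-t)}$ and use
$\psi\le e^{a(T-t)}h$ to get
\begin{equation}\label{psi}
D^2\psi+\mu I\ge0,\quad (D^2\psi-\mu I)(\nabla\psi,\nabla\psi)\ge0,\quad
|\nabla\psi|^2-\mu\psi\ge c_0\mu^2r^2 .
\end{equation}
Note that $\nabla\phi=\nabla\psi-6x$, $D^2\phi=D^2\psi-6I$ and $\phi_t=-a\psi$. We choose
\[
F=4\mu+24+2K,
\]
so that $4D^2\phi+FI\ge2KI$. By \eqref{size}, with constants that may depend on $K$, the
four terms of $W$ satisfy on $G_a$
\begin{align*}
(4D^2\phi-FI)(\nabla\phi,\nabla\phi)
&=4(D^2\psi-\mu I)(\nabla\psi,\nabla\psi)+O(\mu^2r^2),\\
F\phi_t-4\nabla\phi\cdot\nabla\phi_t
&=4a\bigl(|\nabla\psi|^2-\mu\psi\bigr)+O(a\mu r^2),\\
\phi_{tt}&=a^2\psi\ge a^2r^2,\\
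\Delta^2\phi+\tfrac12\Delta F+\tfrac14F^2&=O(\mu^2r^2).
\end{align*}
Using \eqref{psi} and then $Ca\mu\le a^2+C^2\mu^2$, we find
\[
W\ge\bigl(4c_0a\mu^2+a^2-Ca\mu-C\mu^2\bigr)r^2\ge(4c_0a-C')\mu^2r^2,
\]
with $C'=C+C^2$. Therefore
\[
\int e^{2\phi}|Pw|^2\ge\int2K|\nabla v|^2+(4c_0a-C')\mu^2r^2v^2 .
\]
On the other hand, $e^\phi\nabla w=\nabla v-v\nabla\phi$, so \eqref{size} gives
\[
e^{2\phi}\bigl(w^2+|\nabla w|^2\bigr)\le2|\nabla v|^2+C''\mu^2r^2v^2
\]
with $C''$ independent of $a$. Thus \eqref{CI} holds as soon as $4c_0a\ge C'+KC''$.
\end{proof}

\begin{remark}
The restriction $\kappa<1/2$ was used only in Lemma~\ref{weight}. The rest of the proof
works for any $h$ that is smooth on $\overline{\oth}\setminus\{0\}$, homogeneous of
degree $2-\delta$, zero on $\partial\oth$, and satisfies $0<h\le r^{2-\delta}$ and
\eqref{h1}--\eqref{h3} in $\oth$. Moreover, the coefficient $r^{-\delta}$ on the left of
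these three inequalities may be replaced by any $f$ that is smooth on
$\overline{\oth}\setminus\{0\}$ and homogeneous of degree $-\delta$; one then takes
$F=4e^{a(T-t)}f+24+2K$. Inequalities of this form are verified for $\theta>99^\circ$ in
\cite[Section~3]{WW}, by a longer and partly numerical computation.
\end{remark}

\end{document}
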